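\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title[The rank of a real dihedral Hecke algebra]{A negative answer to Hida's rank two problem for real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T$ be the ordinary Hecke algebra attached to a mod $p$ representation induced from a real quadratic field in which $p$ splits, and let $\varepsilon$ be the fundamental unit. Hida predicted that, when the relevant class numbers are prime to $p$, the ring $\T$ has rank two over the Iwasawa algebra $\Lambda$ and is obtained from it by adjoining a square root of $[\varepsilon]-1$. We show that the prediction can be tested at a single height one specialization, and we use an elliptic curve $5$-isogenous to its conjugate to show that it fails for $p=5$ and $\Q(\sqrt{60509})$. The predicted description of the adjoint Selmer group fails with it. We also construct infinitely many real quadratic fields for which the corresponding equality of valuations fails by an arbitrarily large amount.
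\end{abstract}

\maketitle

The fundamental unit of a real quadratic field controls the congruences between cusp forms of quadratic Nebentypus and their twists. Shimura \cite{Sh} observed this in weight two. Hida \cite{H98} turned the observation into a criterion for a residual representation to be dihedral, and conjectured that the unit also describes the ordinary Hecke algebra, as a double cover of the subring fixed by twisting. Cho \cite{Cho} and Cho--Vatsal \cite{CV} proved this under additional hypotheses, and Hida returned to it in \cite{H20}. The description is completely explicit only when the Hecke algebra has rank two over the Iwasawa algebra. In the examples of \cite{Cho} and \cite[\S5]{Pal}, the rank is found to be two by computing spaces of cusp forms.

In the lecture \cite{H18}, Hida announced that, for a fixed induced Artin representation, the rank is two for almost all split primes. The subsequent paper \cite{H22} works under explicit hypotheses, the main one being that certain class numbers are prime to $p$. It shows that the rank is even, and the expected equality with two was left open. We show that this equality is false.

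We fix the following notation. Let $F$ be a real quadratic field with discriminant $D$, quadratic character $\chi$, non-trivial automorphism $\sigma$ and fundamental unit $\varepsilon$. Let $p\geq5$ be a prime that splits in $F$ as $\p\p^\sigma$. We identify $F_\p$ with $\Q_p$, and we use a decomposition group $G_\p\subset G_F$ as the decomposition group of $p$ in $G_\Q$. Let $\kappa$ be the $p$-adic cyclotomic character and $\omega$ its reduction. Let $\F$ be a finite field of characteristic $p$, with ring of Witt vectors $W$. For a character $\varphi:G_F\to\F^\times$, put
\[
\bar\rho=\Ind_F^\Q\varphi,\qquad \psi=\varphi/\varphi^\sigma,
\]
and let $K/F$ be the cyclic extension cut out by $\psi$. The following hypothesis is always in force.
\begin{itemize}
\item[\textsc{Dih}] The character $\varphi$ is unramified at every finite prime other than $\p$, and $\bar\rho$ is odd. The character $\psi$ has order at least $3$ and is non-trivial on $G_\p$.
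\end{itemize}
The next two hypotheses are imposed only where we say so.
\begin{itemize}
\item[\textsc{Cl}] The class numbers of $F$ and $K$ are prime to $p$.
\item[\textsc{Loc}] The restriction of $\psi$ to $G_\p$ is different from $\omega$.
\end{itemize}

Let $\Lambda=W[[1+p\Z_p]]$. For $x\in\Z_p^\times$, let $[x]\in\Lambda$ be the group element given by the projection of $x$ to $1+p\Z_p$. With $1+T=[1+p]$, put
\[
\Psi=[\varepsilon]-1=(1+T)^{\log_p\varepsilon/\log_p(1+p)}-1 .
\]
Let $\T$ be the local component attached to $\bar\rho$ of the ordinary Hecke algebra of tame level $D$ and tame character $\chi$, with the weight normalized so that $T=0$ is weight one (see Section \ref{rings}). It is a free $\Lambda$-module of finite rank $e$. Twisting by $\chi$ is an involution of $\T$, with eigenspaces $\T_+$ and $\T_-$. Hida's prediction is that, under the hypotheses above,
\begin{equation}\label{R2}\tag{RANK-2}
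e\overset{?}{=}2,\qquad \T\overset{?}{\cong}\Lambda[X]/(X^2-u\Psi)\quad\text{for some }u\in\Lambda^\times .
\end{equation}
The module of differentials $\Omega_{\T/\Lambda}$ is the Pontryagin dual of the adjoint Selmer group over $\T$ (see \cite{H20}), and \eqref{R2} would identify it with $\Lambda/(\Psi)$.

\subsection*{Testing the rank at one specialization}
Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. A \emph{specialization} is a continuous $W$-algebra homomorphism $\lambda:\T\to\overline{\Z}_p$. Its kernel is a prime ideal of height one. The number
\[
c(\lambda)=\inf\{v(\lambda(T_\ell)) : \ell \text{ is a prime inert in } F\}
\]
is the depth of the congruence between $\lambda$ and its twist by $\chi$.

\begin{Theorem}\label{criterion}
Assume \textsc{Cl} and \textsc{Loc}. Let $\lambda$ be a specialization with $\lambda(\Psi)\neq0$. Then $e$ is even, $2c(\lambda)\leq v(\lambda(\Psi))$, and the following are equivalent:
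\begin{enumerate}
\item $2c(\lambda)=v(\lambda(\Psi))$;
\item $e=2$;
\item $\T\cong\Lambda[X]/(X^2-u\Psi)$ as a $\Lambda$-algebra, for some $u\in\Lambda^\times$;
\item $\Omega_{\T/\Lambda}$ is pseudo-isomorphic to $\Lambda/(\Psi)$ as a $\Lambda$-module.
\end{enumerate}
\end{Theorem}

Theorem \ref{criterion} is a short deduction from the presentation of $\T$ developed in \cite{CV,H20,H22}, which we reprove. Its use is that one eigenform decides the rank, so that no space of modular forms has to be computed.

\subsection*{Counterexamples}
Our main result is the following.

\begin{Theorem}\label{main}
Let $p=5$ and $F=\Q(\sqrt{60509})$. There is a character $\varphi:G_F\to\F_5^\times$ satisfying \textsc{Dih}, \textsc{Cl} and \textsc{Loc} for which $e\geq4$. In particular \eqref{R2} is false, and $\Omega_{\T/\Lambda}$ is not pseudo-isomorphic to $\Lambda/(\Psi)$.
\end{Theorem}

The obstruction is one of parity. An elliptic curve over $F$ that is $5$-isogenous to its conjugate gives a specialization with $2c(\lambda)$ odd, while $v(\lambda(\Psi))=2$ for this field. The same construction shows that, without \textsc{Loc}, the difference between the two numbers is unbounded.

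\begin{Theorem}\label{family}
Let $p=5$ and $M>0$. There are infinitely many real quadratic fields $F$ admitting a character $\varphi$ that satisfies \textsc{Dih} and a specialization $\lambda$ of weight two with
\[
2c(\lambda)=1,\qquad v(\lambda(\Psi))>M .
\]
For these fields, $\T$ is not generated over $\T_+$ by a square root of any element of $\T_+$.
\end{Theorem}

\begin{Remark}
The number $60509$ is a prime congruent to $4$ modulo $5$, and $\varphi$ ramifies at no finite prime but $\p$. So the example also meets the customary side conditions that the level be square-free and have no prime factor congruent to $1$ modulo $p$. In this example $\varepsilon$ is a fifth power in $F_\p$. That alone does not force $e>2$, as the examples in \cite[\S5]{Pal} show.
\end{Remark}

\begin{Remark}
Elliptic curves isogenous to their conjugates and having good reduction everywhere go back to Shimura \cite{Sh}; see \cite{Um} for constructions from modular curves of genus zero. Dummigan and Golyshev \cite{DG} used isogenies of prime degree $p$ between conjugate curves to obtain congruences for units modulo $p$. We compare the exact depths of the two congruences. The passage from such a curve to a representation of $G_\Q$ follows Ribet \cite{Ri} and Ellenberg--Skinner \cite{ES}.
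\end{Remark}

\begin{Remark}
We prove one counterexample satisfying both \textsc{Cl} and \textsc{Loc}; the fields of Theorem \ref{family} violate \textsc{Loc}. We do not determine the exact value of $e$ in Theorem \ref{main}, or the ramification indices at the individual weight one points, which are studied in \cite{Be}. Nor do we decide whether, for a fixed Artin representation, the rank exceeds two at only finitely many primes. Theorem \ref{main} shows that the class number hypotheses cannot by themselves give such a statement.
\end{Remark}

\section{Deformation rings}\label{rings}

Choose a basis in which $\bar\rho|_{G_F}=\mathrm{diag}(\varphi,\varphi^\sigma)$. A deformation $\rho$ of $\bar\rho$ to a complete Noetherian local $W$-algebra with residue field $\F$ is \emph{minimal} if it has the following properties:
\begin{itemize}
\item $\rho$ is unramified at the primes not dividing $Dp$;
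\item $\rho|_{I_\ell}\cong1\oplus\chi$ for each $\ell\mid D$, where $I_\ell$ is the inertia group;
\item $\rho|_{G_\p}$ has an unramified free quotient of rank one lifting $\varphi^\sigma$.
\end{itemize}
Since $\psi^2\neq1$, the only quadratic field over which $\bar\rho$ becomes absolutely reducible is $F$. We may therefore use the theorem of Wiles and Taylor--Wiles \cite{Wi,TW} in its $\Lambda$-adic form \cite[Theorem 3.9]{Bo}; the version with fixed tame character is set out in \cite[\S5]{Pal}.
\begin{itemize}
\item[\textsc{R=T}] The ring $\T$ is the universal minimal deformation ring of $\bar\rho$, and it is free of finite rank over $\Lambda$. The universal deformation $\rho_\T$ satisfies $\tr\rho_\T(\mathrm{Frob}_\ell)=T_\ell$ for $\ell\nmid Dp$.
\end{itemize}
The $\Lambda$-algebra structure is the one for which $\det\rho_\T(g)$ is the product of $[\kappa(g)]$ and the Teichm\"uller lift of $\det\bar\rho(g)$.

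Let $J=\mathrm{diag}(1,-1)$. The operation $\rho\mapsto J(\rho\otimes\chi)J$ preserves $\bar\rho$, minimality and determinants. It defines the $\Lambda$-linear involution $\tau$ of $\T$ with eigenspaces $\T_\pm$. Let $\m$ and $\m_+$ be the maximal ideals of $\T$ and $\T_+$, so that $\m=\m_+\oplus\T_-$. Let $I$ be the ideal of $\T$ generated by $\T_-$.

The trace of $\rho_\T(g)$ lies in $\T_+$ for $g\in G_F$ and in $\T_-$ for $g\notin G_F$. As $\bar\rho$ is absolutely irreducible, these traces generate $\T$ topologically. Hence $\tau$ acts trivially modulo the ideal generated by the traces of the second kind, and this ideal equals $I$. By the Chebotarev density theorem, every specialization satisfies
\begin{equation}\label{depth}
c(\lambda)=\inf_{g\notin G_F}v\bigl(\lambda(\tr\rho_\T(g))\bigr)=\inf_{x\in I}v(\lambda(x)).
\end{equation}

The next two lemmas are known in substance (see \cite{H98,CV,H20}). We include proofs in the form that we need.

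\begin{lemma}\label{fixed}
If the class number of $F$ is prime to $p$, then $\T/I\cong\Lambda/(\Psi)$ as $\Lambda$-algebras.
\end{lemma}

\begin{proof}
The ring $\T/I$ classifies the minimal deformations $\rho$ for which there is a lift $J'$ of $J$ with $J'\rho J'^{-1}=\rho\otimes\chi$. By Schur's lemma $J'^2$ is scalar, and after rescaling $J'^2=1$. The eigenspaces of $J'$ give $\rho=\Ind_F^\Q\Phi$ for a unique lift $\Phi$ of $\varphi$. Conversely, every such induced representation is isomorphic to its twist.

Because $\psi|_{G_\p}\neq1$, the only rank one quotient of $\rho|_{G_\p}$ lifting $\varphi^\sigma$ is $\Phi^\sigma$. Thus $\Ind_F^\Q\Phi$ is minimal exactly when $\Phi$ is unramified at the finite primes other than $\p$. It follows that $\T/I=W[[\mathcal C]]$, where $\mathcal C$ is the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $\p$. By class field theory and the assumption on the class number, $\mathcal C$ equals its inertia group at $\p$, and is the quotient of $1+p\Z_p$ by the closed subgroup generated by the projection of $\varepsilon$. On the inertia group at $\p$ we have $\Phi=\det\rho$. So $\Lambda\to W[[\mathcal C]]$ is surjective with kernel $(\Psi)$.
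\end{proof}

Let $\mathcal S\subset H^1(F,\F(\psi))$ be the space of classes that are unramified outside $p$ and trivial at $\p^\sigma$. No condition is imposed at $\p$.

\begin{lemma}\label{tangent}
The minimal number of generators of the $\T_+$-module $\T_-$ is $\dim_\F\mathcal S$. If \textsc{Cl} and \textsc{Loc} hold, this number is at most $1$. If $\psi|_{G_\p}=\omega$, it is at least $2$.
\end{lemma}

\begin{proof}
The space $\T_-/\m_+\T_-$ is the $(-1)$-eigenspace of $\tau$ on $\m/(\m^2,p)$. Its dual consists of the minimal first order deformations whose cocycles take values in the antidiagonal matrices. These matrices form the representation $\Ind_F^\Q\psi$. By Shapiro's lemma, such a class is determined by its upper right entry $y\in H^1(F,\F(\psi))$, and its lower left entry is the conjugate of $y$ by $\sigma$. The conditions at $\ell\neq p$ say that $y$ is unramified above $\ell$. The condition at $p$ says that the lower left entry is trivial on $G_\p$, that is, that $y$ is trivial at $\p^\sigma$. This proves the first assertion.

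A class in $\mathcal S$ that is trivial at $\p$ restricts to an everywhere unramified homomorphism $G_K\to\F$. Since $[K:F]$ is prime to $p$, the hypothesis \textsc{Cl} makes $\mathcal S\to H^1(G_\p,\F(\psi))$ injective. By local duality and the local Euler characteristic formula, the target has dimension $1$ under \textsc{Loc}, and dimension $2$ if $\psi|_{G_\p}=\omega$.

Suppose that $\psi|_{G_\p}=\omega$. At $\p^\sigma$ we then have $\psi=\omega^{-1}$, so neither $\psi$ nor $\omega\psi^{-1}$ is trivial there. Since $\bar\rho$ is odd, $\psi$ is non-trivial at both real places. In the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT} for the difference between $\dim\mathcal S$ and the dimension of its dual Selmer group, the global terms and all local terms away from $\p$ therefore vanish. The term at $\p$ is $2$, so $\dim\mathcal S\geq2$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

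By Lemma \ref{tangent}, we have $\T_-=\T_+\Theta$ for some $\Theta\in\m$. Then $I=\Theta\T$, and $\T/\Theta\T\cong\Lambda/(\Psi)$ by Lemma \ref{fixed}. So $\Theta$ generates the maximal ideal of the $e$-dimensional $\F$-algebra $\T/\m_\Lambda\T$, where $\m_\Lambda$ is the maximal ideal of $\Lambda$. By Nakayama's lemma, $1,\Theta,\dots,\Theta^{e-1}$ is a basis of $\T$ over $\Lambda$. Therefore
\[
\T=\Lambda[X]/(H(X)),\qquad H(X)\equiv X^e \pmod{\m_\Lambda},\qquad H(0)\Lambda=\Psi\Lambda,
\]
with $H$ monic and $X$ mapping to $\Theta$. Since $\tau(\Theta)=-\Theta$, we have $H(-X)=(-1)^eH(X)$. As $H(0)\neq0$, the rank $e$ is even and $H(X)=G(X^2)$ for a monic polynomial $G$ of degree $e/2$. This gives the equivalence of (2) and (3).

Write $G(Y)=G(0)+YG_1(Y)$. For some $u\in\Lambda^\times$ we have
\begin{equation}\label{factor}
u\Psi=\Theta^2\,G_1(\Theta^2)\quad\text{in }\T .
\end{equation}
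If $e=2$, then $G_1=1$. If $e>2$, then $G_1(\Theta^2)\in\m$. By \eqref{depth}, $c(\lambda)=v(\lambda(\Theta))$. Applying $\lambda$ to \eqref{factor} gives
\[
v(\lambda(\Psi))=2c(\lambda)+v\bigl(\lambda(G_1(\Theta^2))\bigr),
\]
in which every term is finite. Since $\lambda$ is a local homomorphism, this proves the inequality and the equivalence of (1) and (2).

Finally, $\Omega_{\T/\Lambda}\cong\T/(\Theta G'(\Theta^2))$. The element $\Theta$ divides $\Psi$, so it is not a zero divisor. We obtain an exact sequence
\[
0\longrightarrow\T/(G'(\Theta^2))\longrightarrow\Omega_{\T/\Lambda}\longrightarrow\Lambda/(\Psi)\longrightarrow0 .
\]
The first term is zero if $e=2$. If $e>2$, then $G'(\Theta^2)\in\m$, so the first term has Krull dimension at least one and is not pseudo-null. Comparing ranks and characteristic ideals gives the equivalence of (2) and (4). \qed

\section{Proofs of Theorems \ref{main} and \ref{family}}\label{proofs}

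From now on $p=5$. Let $s\in\Z[1/5]$ have odd numerator and satisfy $|s|\geq1$. Put
\begin{equation}\label{field}
t=-22-s^2,\qquad F=\Q\bigl(\sqrt{t^2-500}\bigr)=\Q\bigl(\sqrt{s^4+44s^2-16}\bigr).
\end{equation}
The number $t^2-500$ is positive and is congruent to $5$ modulo $8\Z_2$. So $F$ is a real quadratic field in which $2$ is inert. Let $\alpha\in F$ be a root of $X^2-tX+125$. It is a unit away from $5$, and $\alpha^\sigma=125/\alpha$. Since $-22$ is not a square modulo $5$, we have $v(t)\leq0$. The Newton polygon then shows that $5$ splits in $F$. We label the primes above $5$ so that
\[
v_\p(\alpha)=v(t),\qquad v_{\p^\sigma}(\alpha)=3-v(t).
\]
Both theorems rest on the following proposition, which is proved in Section \ref{construction}.

\begin{proposition}\label{point}
Suppose that $\varepsilon$ has norm $-1$. There are a character $\varphi:G_F\to\F_5^\times$ satisfying \textsc{Dih}, with $\varphi\varphi^\sigma=\omega$, and a specialization $\lambda:\T\to\Z_5[\sqrt5]$ of weight two, with the following properties.
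\begin{enumerate}
\item[(a)] $v(\lambda(\Psi))=v_\p(\varepsilon^4-1)$.
\item[(b)] $2c(\lambda)$ is an odd integer or is infinite.
\item[(c)] If $s\in\Z$ and $s^2+22$ is not a square modulo $5$, then \textsc{Loc} holds.
\item[(d)] If $v(s)$ is negative and prime to $5$, then $\psi|_{G_\p}=\omega$ and $2c(\lambda)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=15$, so that $s^4+44s^2-16=60509$. In Section \ref{examples} we show that $\varepsilon$ has norm $-1$, that $v_\p(\varepsilon^4-1)=2$, and that \textsc{Cl} holds for the character of Proposition \ref{point}. Since $s^2+22\equiv2\pmod5$, part (c) gives \textsc{Loc}. By (a) and (b),
\[
v(\lambda(\Psi))=2\neq2c(\lambda).
\]
So all four statements in Theorem \ref{criterion} are false. As $e$ is even, $e\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $n\geq1$ be prime to $5$. Put $k=2n$, $z=-5^k$ and
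\[
P=1+5z+9z^2,\quad Q=1+9z+27z^2,\quad R=1-9z-81z^2,\quad \Delta=P^2+4z^2 .
\]
Expanding both sides verifies the identity
\begin{equation}\label{fifteen}
(Q^2-22z)^2-500z^2=\Delta R^2 ,
\end{equation}
which comes from Ramanujan's modular equations for eta quotients of level $15$. Take $s=Q/5^n$. This number has odd numerator, exceeds $1$, and has $v(s)=-n$. We have $t=(Q^2-22z)/z$, so $F=\Q(\sqrt\Delta)$ by \eqref{fifteen}.

We build a unit from two $5$-units, as Yamamoto does in \cite{Ya}. We may take
\[
\alpha=\frac{Q^2-22z+R\sqrt\Delta}{2z},\qquad\text{and we put}\qquad \beta=\frac{P+\sqrt\Delta}{2z}.
\]
The element $\beta$ has norm $-1$ and trace $P/z$, so it is a unit away from $5$. Since $\Delta\equiv1\pmod{5^k}$, one of the two embeddings of $F$ in $\Q_5$ has $\sqrt\Delta\equiv1\pmod{5^k}$. Under it $z\alpha\equiv z\beta\equiv1\pmod{5^k}$, so it is the embedding given by $\p$. The valuations of $\alpha$ at $\p$ and $\p^\sigma$ are $-k$ and $k+3$, and those of $\beta$ are $-k$ and $k$. Hence
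\[
\eta=\frac{\alpha^{2k}}{5^{3k}\beta^{2k+3}}=-\frac{(z\alpha)^{2k}}{(z\beta)^{2k+3}}
\]
is a unit of norm $-1$, and $\eta\equiv-1\pmod{\p^k}$. In particular $\varepsilon$ has norm $-1$, and Proposition \ref{point} applies.

Write $\eta=\pm\varepsilon^m$, with $m$ odd. The quadratic equations for $\alpha$ and $\beta$ show that $\log|\alpha|$ and $\log|\beta|$ are $O(k)$ in either real embedding. So $\log|\eta|=O(k^2)$. Since $\varepsilon\geq(1+\sqrt5)/2$, it follows that $|m|\leq Ck^2$ for an absolute constant $C$. Therefore
\[
v_\p(\varepsilon^4-1)=v_\p(\eta^4-1)-v(m)\geq k-\log_5(Ck^2).
\]
The right side tends to infinity with $n$. The left side is finite and depends only on $F$, so infinitely many of the fields $F$ have $v_\p(\varepsilon^4-1)>M$. Parts (a) and (d) of Proposition \ref{point} now give the first assertion. By (d) and Lemma \ref{tangent}, the $\T_+$-module $\T/\T_+\cong\T_-$ is not cyclic. This gives the second.
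\end{proof}

\section{Constructing the specialization}\label{construction}

In this section we prove Proposition \ref{point}. We keep the notation of \eqref{field}, and we assume that $\varepsilon$ has norm $-1$. Since $D$ is odd, every prime dividing $D$ is then congruent to $1$ modulo $4$.

\subsection*{Calculations involving the modular curves of level $5$}
We recall the classical coordinates. The curve $Y_1(5)$ has the coordinate $b$ of the Tate normal form
\[
E_b:\ y^2+(1-b)xy-by=x^3-bx^2,
\]
which has discriminant $b^5(b^2-11b-1)$ and on which $(0,0)$ has order $5$. The function $a=b-11-b^{-1}$ is a coordinate on $Y_0(5)$. In this coordinate the Fricke involution is $a\mapsto125/a$, and
\[
j=\frac{(a^2+10a+5)^3}{a}=1728+\frac{(a^2+22a+125)(a^2+4a-1)^2}{a}.
\]
The values $j=0$ and $j=1728$ occur only at irrational points of $\Q(\sqrt5)$ and $\Q(i)$, hence not at $a=\alpha$. Let $(E,C)$ be an elliptic curve with a subgroup of order $5$, defined over $F$ and representing the point $a=\alpha$. Then $E$ has no automorphisms other than $\pm1$. Let $\nu:G_F\to\F_5^\times$ give the action on $C$.

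The two points of $Y_1(5)$ above $\alpha$ are the roots of
\begin{equation}\label{cover}
b^2-(\alpha+11)b-1=0 .
\end{equation}
The discriminant of this equation is $\alpha^2+22\alpha+125=\alpha(t+22)=-\alpha s^2$. An element $g\in G_F$ fixes the two points exactly when $\nu(g)=\pm1$. So $\nu^2$ is the character of the extension $L=F(\sqrt{-\alpha})$ of $F$. Over $L$, the curve $E$ is a quadratic twist of $E_b$.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item At each prime of $F$ not dividing $5$, inertia acts on the Tate module $T_5E$ through $\pm1$.
\item The $G_\p$-module $T_5E$ has a free quotient of rank one on which inertia acts through $\pm1$.
\item Let $\mathfrak l$ be the prime of $F$ above a prime $\ell\mid D$, and let $\phi\in G_F$ be a Frobenius element at $\mathfrak l$. Then $\nu(\phi)^2=\omega(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be a prime at which $\alpha$ is a unit. Then $L/F$ is unramified at $\mathfrak q$. This is clear if $\mathfrak q$ is odd, and if $\mathfrak q\mid2$ it holds because \eqref{cover} has unit discriminant there. Above $\mathfrak q$ the root $b$ is a unit, and so is the discriminant $b^6\alpha$ of $E_b$. Thus $E_b$ has good reduction above $\mathfrak q$. This proves (1).

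If $v_\p(\alpha)=0$, the same applies to $\p$. The reduction is ordinary, because $j\equiv\alpha^5\not\equiv0\pmod\p$ and $0$ is the only supersingular invariant in characteristic $5$. If $v_\p(\alpha)<0$, then $v_\p(j)<0$ and $E$ is a quadratic twist of a Tate curve. In both cases $T_5E$ has a unique rank one free quotient on which inertia acts through $\pm1$. By uniqueness it is a quotient of $G_\p$-modules. This proves (2).

For (3), we work in the residue field $\F_\ell$ of $\mathfrak l$. There $\alpha=\alpha^\sigma$, so $\delta=\alpha/5$ satisfies $\delta^2=5$. In particular $\ell\equiv\pm1\pmod5$. Let $\zeta\in\overline{\F}_\ell$ be a fifth root of unity with $\zeta+\zeta^{-1}=(\delta-1)/2$. Then $4(\zeta-\zeta^{-1})^2=-(10+2\delta)$. Since $-1$ is a square in $\F_\ell$, we have $\ell\equiv1\pmod5$ exactly when $10+2\delta$ is a square. On the other hand,
\[
\alpha^2+22\alpha+125=250+110\delta=(10+2\delta)\Bigl(\frac{5+3\delta}{2}\Bigr)^2\neq0 .
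\]
So $\nu(\phi)^2=1$ exactly when $\ell\equiv1\pmod 5$. Both sides of (3) are $\pm1$, and they are therefore equal.
\end{proof}

\subsection*{Calculations involving the Tate module}
Since $\alpha^\sigma=125/\alpha$, the Fricke involution takes $(E,C)$ to $(E^\sigma,C^\sigma)$. So over $\overline\Q$ there is an isogeny $\mu:E^\sigma\to E$ with kernel $C^\sigma$, whose dual $\hat\mu$ has kernel $C$. An isogeny between these two curves is determined up to sign by its kernel. The conjugate of $\mu$ by $g\in G_\Q$ is thus $\pm\mu$ if $g\in G_F$, and $\pm\hat\mu$ otherwise.

Define automorphisms of $T_5E\otimes\Q_5(\sqrt5)$ by
\[
r(g)=g\quad(g\in G_F),\qquad r(g)=\frac{1}{\sqrt5}\,\mu\circ g\quad(g\notin G_F).
\]
Since $\mu\hat\mu=5$, we have $r(gg')=\pm r(g)r(g')$, with a locally constant sign. The Weil pairing gives $\det r(g)=\kappa(g)$ for all $g$.

The character $\omega$ has order $4$ on $G_F$, so some $g_1\in G_F$ has $\nu(g_1)\neq\omega\nu^{-1}(g_1)$. Let $e_1,e_2$ be a basis of $T_5E$ consisting of eigenvectors of $g_1$, with $e_1$ lifting a generator of $C$. For $g\notin G_F$, the endomorphism $\mu\circ g$ of $E[5]$ has kernel and image equal to $C$. Thus the matrices of $g\in G_F$, and of $\mu\circ g$ for $g\notin G_F$, have the respective shapes
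\begin{equation}\label{shapes}
\begin{pmatrix}x_{11}&x_{12}\\5x_{21}&x_{22}\end{pmatrix},\qquad
\begin{pmatrix}5x_{11}&x_{12}\\5x_{21}&5x_{22}\end{pmatrix},\qquad x_{ij}\in\Z_5 .
\end{equation}
In the second matrix $x_{12}$ and $x_{21}$ are units, because its determinant is $5\kappa(g)$. In the basis $e_1,\sqrt5e_2$, the corresponding matrices of $r(g)$ are
\begin{equation}\label{shapes2}
\begin{pmatrix}x_{11}&\sqrt5x_{12}\\\sqrt5x_{21}&x_{22}\end{pmatrix},\qquad
\begin{pmatrix}\sqrt5x_{11}&x_{12}\\x_{21}&\sqrt5x_{22}\end{pmatrix}.
\end{equation}
So $r$ takes values in $\GL_2(\Z_5[\sqrt5])$. Modulo $\sqrt5$ it equals $\mathrm{diag}(\nu,\omega\nu^{-1})$ on $G_F$, and it is antidiagonal outside $G_F$.

\begin{lemma}\label{lift}
There is a locally constant function $\gamma:G_\Q\to\Z_5^\times$ with $\gamma^2=\chi$ such that $\rho=\gamma r$ is a representation with the following properties. It is unramified outside $5D$, its restriction to $I_\ell$ is $1\oplus\chi$ for $\ell\mid D$, and its restriction to $G_\p$ has an unramified free quotient of rank one.
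\end{lemma}

\begin{proof}
By Tate's theorem \cite[Theorem 4]{Se}, $H^2(G_\Q,\Q_2/\Z_2)=0$ for the trivial action. So there is a locally constant function $\gamma_0$, with values in the $2$-power roots of unity of $\overline\Q_5$, such that $\rho_0=\gamma_0r$ is a homomorphism. For each prime $\ell$ we define a character $\xi_\ell$ of $I_\ell$ that has $2$-power order and is invariant under conjugation by the decomposition group $G_\ell$.

If $\ell\nmid5D$, then $\rho_0(I_\ell)$ consists of scalars by Lemma \ref{reduction}(1). Let $\xi_\ell$ be this scalar character. It is trivial for almost all $\ell$. If $\ell=5$, let $\xi_5$ give the action of inertia on the quotient of $\rho_0$ provided by Lemma \ref{reduction}(2).

Let $\ell\mid D$. Choose $\iota\in I_\ell\setminus G_F$ and a Frobenius element $\phi\in G_\ell\cap G_F$. By Lemma \ref{reduction}(1), $r=\pm1$ on $I_\ell\cap G_F$. Hence
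\[
r(\iota)^2=\pm1,\qquad r(\phi)r(\iota)r(\phi)^{-1}=\pm r(\iota).
\]
The matrix $r(\iota)$ is not scalar and has determinant $1$. Its eigenvalues are therefore the two square roots of $-1$ in $\Z_5$, and it is diagonalizable over $\Z_5[\sqrt5]$. By Lemma \ref{reduction}(3), $r(\phi)$ is scalar modulo $\sqrt5$, so the second sign above is $+$. It follows that $\rho_0|_{G_\ell}$ is a sum of two characters whose ratio on $I_\ell$ is $\chi$. Let $\xi_\ell$ be the restriction to $I_\ell$ of either one.

Since $G_\ell/I_\ell$ is procyclic, each $\xi_\ell$ factors through the image $\Z_\ell^\times$ of $I_\ell$ in $G_\ell^{\mathrm{ab}}$. So there is a Dirichlet character $\xi$ that restricts to $\xi_\ell$ for every $\ell$. Put $\gamma=\gamma_0\xi^{-1}$. Then $\rho=\gamma r$ has the stated local properties. The characters $\det\rho=\gamma^2\kappa$ and $\chi\kappa$ agree on every inertia group; at $5$ this holds because $\gamma=\pm1$ on inertia. They are therefore equal. Thus $\gamma^2=\chi$, and $\gamma$ takes values in the fourth roots of unity, which lie in $\Z_5$.
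\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
By \eqref{shapes2}, the reduction of $\rho$ modulo $\sqrt5$ is induced from $G_F$. Its two diagonal characters $\gamma\nu$ and $\gamma\omega\nu^{-1}$ are conjugate under $\sigma$, have product $\omega$, and are unramified outside $5$. Exactly one of them is unramified at $\p$. Call it $\varphi^\sigma$, and call the other $\varphi$. Then $\varphi$ is unramified at every finite prime other than $\p$, and $\psi=\omega$ on the inertia group at $\p$. Since $\det\rho=\chi\kappa$ is odd, \textsc{Dih} holds. By Lemma \ref{lift}, $\rho$ is a minimal deformation of $\Ind_F^\Q\varphi$. By \textsc{R=T}, it defines a homomorphism $\lambda:\T\to\Z_5[\sqrt5]$.

(a) Since $\det\rho=\chi\kappa$, we have $\lambda([x])=x$ for $x\in1+5\Z_5$. So $\lambda$ has weight two, and $\lambda([\varepsilon])$ is the fourth root of $\varepsilon^4$ in $1+5\Z_5$. This gives (a).

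(b) By \eqref{shapes2}, $\tr\rho(g)\in\sqrt5\,\Z_5$ for all $g\notin G_F$. Now apply \eqref{depth}.

(c) We have $\psi=\omega(\varphi^\sigma)^{-2}$, and $(\varphi^\sigma)^2$ is one of $\nu^2$ and $\omega^2\nu^{-2}$. When $s\in\Z$, the element $\alpha$ is a unit at $\p$, so $\nu^2$ is unramified there and $\omega^2\nu^{-2}$ is not. Hence $(\varphi^\sigma)^2=\nu^2$. This is the character of $F(\sqrt{-\alpha})$, and $-\alpha\equiv-t=s^2+22\pmod\p$. So it is non-trivial on $G_\p$ under the assumption in (c).

(d) Here $E$ is a quadratic twist of a Tate curve at $\p$, which gives $\psi|_{G_\p}=\omega$. At $\p^\sigma$, the element $\alpha$ has valuation $3-2v(s)$, so $j$ has valuation $2v(s)$. This number is negative and prime to $5$. By the theory of the Tate curve, $E[5]$ is not a semisimple $G_F$-module. Hence some $g\in G_F$ has $x_{12}\in\Z_5^\times$ in \eqref{shapes}.

Let $\mathcal A$ be the $\Z_5$-span of the image of $G_F$ in $\mathrm{End}(T_5E)$. This algebra contains $g_1$, hence both diagonal idempotents for the basis $e_1,e_2$. It therefore contains $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Fix $g_0\notin G_F$. By \eqref{shapes}, the trace of $\mu\circ g_0\circ N$ has valuation $1$. So there is a $g\in G_F$ for which the trace of $\mu\circ g_0g$ has valuation at most $1$. Then $v(\tr\rho(g_0g))\leq1/2$, and $2c(\lambda)=1$ by \eqref{depth} and (b).
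\end{proof}

\section{The example $\Q(\sqrt{60509})$}\label{examples}

It remains to verify the arithmetic facts used in the proof of Theorem \ref{main}. We first reduce \textsc{Cl} to two finite sums. Let $F$ and $\varphi$ be as in Proposition \ref{point}, and suppose that $F$ has class number one. Its narrow class number is then one as well. We regard $\psi$ as a complex character of order $4$.

Let $A$ be the largest odd integer below $\sqrt{25D}$. Write the purely periodic continued fraction of $(A+\sqrt{25D})/2$, with its shortest period, as $[\overline{b_0,b_1,\dots,b_{l-1}}]$. Put
\[
S_0=\sum_{i=0}^{l-1}(-1)^ib_i,\qquad
S_1=\sum_{\substack{x\in\Z\text{ odd}\\ x^2<D}}\sigma_1\Bigl(\frac{D-x^2}{4}\Bigr),
\]
where $\sigma_1$ is the sum of divisors function.

\begin{lemma}\label{classnumber}
We have $L(0,\psi)=S_0/6$ and $L(-1,\chi)=-S_1/5$. If both values are $5$-adic units, then \textsc{Cl} holds.
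\end{lemma}

\begin{proof}
The character $\psi$ is tamely ramified at both primes above $5$, unramified at the other finite primes, and trivial on rational ideals. It is thus a primitive character of the narrow class group of the order of conductor $5$ in $F$. That group is a quotient of $(\mathcal O_F/5)^\times/(\Z/5)^\times$, so it is cyclic of order $4$. As $\psi$ is non-trivial at the real places, the element $\mathcal J$ of order $2$ is the class of the principal ideals with a generator of negative norm. In particular the order has no unit of norm $-1$, and $l$ is even.

The two classes of order $4$ are exchanged by $\sigma$. They have the same partial zeta function, and their contributions to $L(s,\psi)$ cancel. Meyer's formula for ring classes \cite{Me}, in the continued fraction form of Hirzebruch and Zagier \cite{Za1}, states that
\[
\zeta(0,1)=-\zeta(0,\mathcal J)=S_0/12 .
\]
This gives $L(0,\psi)=S_0/6$. Siegel's formula \cite{Za2} states that $\zeta_F(-1)=S_1/60$, which gives $L(-1,\chi)=-S_1/5$.

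Since $\psi^2=\varphi^4\omega^{-2}=\omega^2$, the field $K$ is a CM field with maximal real subfield $K^+=F(\sqrt5)$. It is not abelian over $\Q$, because $\psi^\sigma=\psi^{-1}\neq\psi$. So $K\neq F(\mu_5)$, and the number $w_K$ of roots of unity in $K$ is prime to $5$. The analytic class number formula gives
\[
h_K/h_{K^+}=2^{-4}Q_Kw_K\,L(0,\psi)L(0,\psi^{-1}),\qquad Q_K\in\{1,2\}.
\]
The two $L$-values are equal, so this ratio is prime to $5$.

The odd part of $h_{K^+}$ is the odd part of the product of the class numbers of $\Q(\sqrt5)$, $F$ and $\Q(\sqrt{5D})$. The first two are $1$. Let $h'$, $\varepsilon'$ and $\chi'$ be the class number, fundamental unit and character of the third field. The $5$-adic class number formula and the Kummer congruence \cite[Theorem 5.24 and Corollary 5.13]{Wa} give
\[
\pm\frac{2h'\log\varepsilon'}{\sqrt{5D}}=L_5(1,\chi')\equiv L_5(-1,\chi')=(1-5)L(-1,\chi)\pmod5 ,
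\]
where $\log$ is the $5$-adic logarithm. The quotient $\log\varepsilon'/\sqrt{5D}$ is integral, since the ramification index is $2$. Hence $5\nmid h'$.
\end{proof}

Now let $D=60509$, which is prime.

\subsection*{The class number of $F$}
We have
\[
\frac{245+\sqrt{D}}{2}=[\,\overline{245,a_1,\dots,a_{25},a_{25},\dots,a_1}\,],
\]
where $a_1,\dots,a_{25}$ are
\[
2,\,34,\,1,\,1,\,1,\,3,\,1,\,4,\,4,\,3,\,1,\,3,\,1,\,7,\,6,\,1,\,8,\,1,\,48,\,3,\,2,\,1,\,6,\,3,\,22 .
\]
The corresponding complete quotients have the form $(P_i+\sqrt D)/(2n_i)$, where $n_1,\dots,n_{25}$ are
\begin{gather*}
121,\,7,\,155,\,89,\,139,\,55,\,163,\,49,\,55,\,61,\,157,\,53,\,175,\\
31,\,35,\,193,\,25,\,217,\,5,\,73,\,77,\,155,\,35,\,77,\,11 .
\end{gather*}
Each $n_i$ is the norm of a principal ideal. The Minkowski bound is less than $123$, and the primes below it that are not inert are $5$, $7$, $11$, $31$, $53$, $61$, $73$ and $89$. All of them occur among the $n_i$. So $F$ has class number one.

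\subsection*{The fundamental unit}
The period has odd length $51$, so $\varepsilon$ has norm $-1$. The unit $\varepsilon$ is an eigenvalue of the product of the continued fraction matrices over one period. For the half period we find
\[
U=\prod_{i=1}^{25}\begin{pmatrix}a_i&1\\1&0\end{pmatrix}\equiv\begin{pmatrix}105&121\\81&10\end{pmatrix}\pmod{125}.
\]
By the symmetry of the period,
\[
\mathrm{Tr}_{F/\Q}(\varepsilon)=\tr\left(\begin{pmatrix}245&1\\1&0\end{pmatrix}UU^{\mathsf t}\right)\equiv100\pmod{125}.
\]
Since $\varepsilon^2-1=\varepsilon\,\mathrm{Tr}_{F/\Q}(\varepsilon)$, we conclude that $v_\p(\varepsilon^4-1)=v_\p(\varepsilon^2-1)=2$.

\subsection*{The two $L$-values}
We have
\[
\frac{1229+\sqrt{25D}}{2}=[\,\overline{1229,b_1,\dots,b_{56},49,b_{56},\dots,b_1}\,],
\]
where $b_1,\dots,b_{56}$ are
\begin{gather*}
2,\,6,\,1,\,1,\,8,\,3,\,5,\,19,\,1,\,38,\,1,\,2,\,1,\,1,\,1,\,2,\,1,\,1,\,9,\,3,\\
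1,\,5,\,1,\,2,\,6,\,2,\,4,\,111,\,1,\,1,\,2,\,2,\,1,\,5,\,2,\,9,\,2,\,1,\,1,\,1,\\
2,\,1,\,2,\,4,\,1,\,2,\,1,\,3,\,1,\,5,\,24,\,1,\,12,\,1,\,6,\,10 .
\end{gather*}
In this list the terms of odd index sum to $100$ and those of even index sum to $242$. Thus
\[
S_0=1229+2(242-100)-49=1464,\qquad L(0,\psi)=244 .
\]
The divisor sum is $S_1=2861310$, so $L(-1,\chi)=-572262$. Neither value is divisible by $5$. By Lemma \ref{classnumber}, \textsc{Cl} holds. This completes the proof of Theorem \ref{main}.

For comparison, Table \ref{table} also records the case $s=1$, which is Shimura's field $\Q(\sqrt{29})$. There $\varepsilon=(5+\sqrt{29})/2$, the continued fraction defining $S_0$ is $[\overline{25,1}]$, and $S_1=30$. Both \textsc{Cl} and \textsc{Loc} hold. The inequality of Theorem \ref{criterion} and Proposition \ref{point}(b) force $2c(\lambda)=1$ in both rows, and Theorem \ref{criterion} then gives the last column.

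\begin{table}[ht]
\centering
\caption{Two fields satisfying \textsc{Dih}, \textsc{Cl} and \textsc{Loc} for $p=5$}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$s$ & $D$ & $h_F$ & $L(0,\psi)$ & $L(-1,\chi)$ & $2c(\lambda)$ & $v(\lambda(\Psi))$ & $e$\\ \hline
$1$ & $29$ & $1$ & $4$ & $-6$ & $1$ & $1$ & $2$\\ \hline
$15$ & $60509$ & $1$ & $244$ & $-572262$ & $1$ & $2$ & $\geq4$\\ \hline
\end{tabular}
\end{table}

\end{document}
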